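\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bX}{\bar X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{H\"older regularity for reflected and switching BSDEs\\
and optimal rates for their Euler scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

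\begin{document}
\maketitle

\begin{abstract}
We show that the martingale integrand $Z$ of a Markovian reflected backward stochastic differential equation is H\"older continuous of order $1/2$ in mean square, after averaging in time, and that the Euler scheme approximates $(Y,Z)$ with the optimal strong order $1/2$. The known order for $Z$ was $1/4$ for a single obstacle, even a smooth one, and $1/12$ up to a logarithm for the systems of optimal switching with a general generator. We treat two settings. In the first, the obstacle is smooth and the forward diffusion may degenerate. In the second, the diffusion is uniformly elliptic, the obstacle is only semiconvex, and switching systems are included. There we also prove that the discrete value functions converge uniformly with order one. The generator may be nonlinear in $Z$. The proofs rest on Malliavin calculus estimates for the penalized equations which are uniform in the penalty.
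\end{abstract}

\section{Introduction}

This paper is about the time regularity and the time discretization of reflected backward stochastic differential equations (BSDEs) of the form
\begin{equation}\label{eq:rbsde}
\begin{gathered}
Y^j_t=g^j(X_T)+\int_t^T f^j(s,X_s,Y_s,Z^j_s)\,ds+K^j_T-K^j_t-\int_t^T Z^j_s\,dW_s,\\
Y^j_t\ge \cO^j(X_t,Y_t),\qquad \int_0^T\big(Y^j_t-\cO^j(X_t,Y_t)\big)\,dK^j_t=0,\qquad j=1,\dots,m.
\end{gathered}
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, each $K^j$ is continuous and nondecreasing, and $X$ is the $\R^d$-valued solution of
\[
X_t=x_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s .
\]
We consider two kinds of obstacle. In the \emph{stopping case}, $m=1$ and $\cO(x,y)=\psi(x)$. In the \emph{switching case}, $m\ge2$ and $\cO^j(x,y)=\max_{l\ne j}\big(y^l-c^{jl}(x)\big)$.

The stopping case was introduced in \cite{EKPPQ}. It describes optimal stopping problems and American options, with $Y$ the price and $Z$ the hedge. The switching case was studied in \cite{HT,HZ,CEK11}. It describes a controller who pays $c^{jl}$ to move from mode $j$ to mode $l$.

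Without reflection, the Euler scheme with step $h$ is well understood. It has strong order $1/2$ for $(Y,Z)$, because of the $L^2$-regularity of $Z$ in time \cite{Zhang,BT}. For smooth data the value function is approximated with order one \cite{GL}.

With reflection the known orders are lower. Ma and Zhang \cite{MZ} obtained the order $1/4$ for a smooth obstacle and a uniformly elliptic diffusion. Bouchard and Chassagneux \cite{BC} removed the ellipticity and, for a smooth obstacle, raised the order for $Y$ to $1/2$. For $Z$ it stayed at $1/4$. For semiconvex obstacles and generators independent of $Z$, Bally and Pag\`es \cite{BP} obtained order one for the value when $X$ is sampled exactly, and order $1/2$ when it is replaced by its Euler scheme. For the one-dimensional Black--Scholes put, Lamberton \cite{Lam} showed that the binomial tree has order one up to logarithms. For switching systems with a general generator, Chassagneux and Richou \cite{CR}, improving on \cite{CEK12}, obtained the orders $1/4$ for $Y$ and $1/12$ for $Z$, up to logarithms. Recent work on penalized schemes gives the order $3/8$ for one obstacle \cite{GW}. For two obstacles it gives the order $1/4$ for $Y$, or $1/2$ if the generator does not depend on $Z$ \cite{LP}. To our knowledge, it has remained open whether reflection really lowers the order of the scheme when the obstacle is smooth, or has only the convex kinks of the usual option payoffs.

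We show that it does not. Our first result is the regularity estimate
\begin{equation}\label{eq:intro-reg}
\E\int_0^{T-\eps}|Z_{t+\eps}-Z_t|^2\,dt\le C\eps,\qquad 0<\eps<T .
\end{equation}
The second is that the explicit Euler scheme $(Y^\pi,Z^\pi)$ satisfies
\begin{equation}\label{eq:intro-strong}
\max_i\E|Y_{t_i}-Y^\pi_i|^2+\sum_i\E\int_{t_i}^{t_{i+1}}|Z_t-Z^\pi_i|^2\,dt\le Ch .
\end{equation}
Both are proved in two settings. The first is the stopping case with a smooth obstacle, Lipschitz data and no ellipticity. The second covers the stopping and the switching case, for a smooth uniformly elliptic diffusion, a smooth generator, semiconvex payoffs and semiconcave costs. In the second setting we also prove
\begin{equation}\label{eq:intro-weak}
|Y_0-Y_0^\pi|\le Ch,
\end{equation}
and in fact the same bound for the value functions, uniformly in time and space. None of these orders can be improved. Some condition on the obstacle beyond Lipschitz continuity is needed: a single concave kink can destroy \eqref{eq:intro-reg}. Our hypotheses for switching are stronger than those of \cite{CR}, and we do not treat switching driven by a degenerate diffusion.

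We follow the strategy that Diaz-Lozano and Di Nunno \cite{DD}, building on \cite{HNS}, devised for backward stochastic Volterra equations. One replaces the equation by ordinary BSDEs and writes the martingale integrand as the Malliavin derivative of a variation-of-constants formula. One then proves an averaged regularity estimate whose constant does not depend on the approximation, and inserts it into an Euler scheme.

Here the approximating BSDEs are the penalized ones, as in \cite{EKPPQ,MZ}, and the derivative of the penalty is unbounded. For a smooth obstacle its sign is enough to give \eqref{eq:intro-reg}. We combine this with the smooth fit property to avoid the loss of a square root in the usual stability estimate.

In the elliptic setting we do not differentiate the penalty. Its contribution to $Z$ is an integral, over the later time at which the obstacle pushes, of a kernel with two time variables, as in a Volterra equation. Malliavin weights bound the derivatives of this kernel by a fractional power of the expected push. After averaging, the Euler error accumulated up to a stopping time is at most $C(h+\sqrt{hA})$, where $A$ is the push received before that time (Proposition \ref{prop:occupation}). For the stopping times that matter, $A$ is bounded in terms of $h$ and the error itself, and this gives order one.

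Section \ref{sec:prelim} fixes the notation and the assumptions and introduces the penalized equations. The estimates that are uniform in the penalty are in Section \ref{sec:pen}. Section \ref{sec:reg} deduces \eqref{eq:intro-reg} and gives examples, and Section \ref{sec:num} proves \eqref{eq:intro-strong} and \eqref{eq:intro-weak}. Two analytic lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

We use the augmented filtration $(\mathcal F_t)$ of $W$ and write $\E_t=\E[\,\cdot\mid\mathcal F_t]$. The space of square integrable progressively measurable processes is $\mathcal H^2$, and $D$ is the Malliavin derivative. Gradients and the $Z^j$ are row vectors. We put $a=\sigma\sigma^\top$ and $\cL\phi=\frac12a:\nabla^2\phi+\nabla\phi\,b$, and $P_r$ is the semigroup of $X$. The heat semigroup is $G_r\phi=\gamma_r*\phi$, where $\gamma_r$ is the $N(0,rI)$ density. A function $\phi$ is \emph{semiconvex} if $\phi+C|x|^2$ is convex for some $C$. For functions of $(t,x)$ we set
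\[
\|\phi\|_p=\sup_{y\in\R^d}\|\phi\|_{L^p((0,T)\times B(y,1))},\qquad \theta=T-t .
\]

Let $h=T/N$, $t_i=ih$, $\pi=\{t_0,\dots,t_N\}$, $I_i=[t_i,t_{i+1})$ and $\Delta W_i=W_{t_{i+1}}-W_{t_i}$. For $t\in I_i$ put $\eta(t)=t_i$. The Euler process started from $(s_0,x)\in\pi\times\R^d$ is
\[
\bX_t=x+\int_{s_0}^t b(\bX_{\eta(s)})\,ds+\int_{s_0}^t\sigma(\bX_{\eta(s)})\,dW_s .
\]
Unless stated otherwise, $(s_0,x)=(0,x_0)$, and then $\E\sup_t|X_t-\bX_t|^4\le Ch^2$. We set
\begin{gather*}
w_t=1+\frac{|W_t-W_{\eta(t)}|^2}{t-\eta(t)},\\
\Theta_t[\phi]=\tfrac12\big(a(\bX_{\eta(t)})-a(\bX_t)\big):\nabla^2\phi(\bX_t)+\nabla\phi(\bX_t)\big(b(\bX_{\eta(t)})-b(\bX_t)\big).
\end{gather*}
The conditional moments of $w_t$ given $\mathcal F_{\eta(t)}$ are constants, and $|\bX_t-\bX_{\eta(t)}|\le C\sqrt h\,w_t$. It\^o's formula reads
\begin{equation}\label{eq:ito}
d\phi(t,\bX_t)=\big((\partial_t+\cL)\phi(t,\bX_t)+\Theta_t[\phi(t)]\big)dt+\nabla\phi(t,\bX_t)\sigma(\bX_{\eta(t)})\,dW_t .
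\end{equation}

For $\zeta\in\mathcal H^2$ let $\av\zeta_i=h^{-1}\E_{t_i}\int_{I_i}\zeta_t\,dt$. This is the best $\mathcal F_{t_i}$-measurable approximation of $\zeta$ on $I_i$. Comparing it with $h^{-1}\int_{I_{i-1}}\zeta_s\,ds$, and with $0$ on the first cell, gives
\begin{equation}\label{eq:cells}
\sum_{t_i\ge s_0}\E\int_{I_i}|\zeta_t-\av\zeta_i|^2dt\le h\|\zeta\|_\infty^2+2\sup_{\eps\le2h}\E\int_{s_0}^{T-\eps}|\zeta_{t+\eps}-\zeta_t|^2dt .
\end{equation}

The letters $C$ and $c$ stand for positive constants that depend only on $T$ and the data. They never depend on $h$, on the penalty, on the starting point or on a stopping time.

\subsection{Reflected BSDEs and approximation by penalized BSDEs}

The following conditions are always in force. The functions $b,\sigma,g,\psi,c^{jl}$ are bounded and Lipschitz. The generator $f$ is Lipschitz in all its variables, $f(\cdot,\cdot,0,0)$ is bounded, and $g^j(x)\ge\cO^j(x,g(x))$. In the switching case $c^{jj}=0$, and for some $c_0>0$,
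\begin{equation}\label{eq:costs}
c^{jl}\ge c_0,\qquad c^{jl}+c^{ln}-c^{jn}\ge c_0\qquad(j\ne l,\ l\ne n).
\end{equation}
Then \eqref{eq:rbsde} has a unique square integrable solution; see \cite{EKPPQ} for stopping and \cite{CEK11,CR} for switching. Our results hold under either of the next two assumptions.

\begin{assumption}[Smooth obstacle]\label{ass:A}
We are in the stopping case, $\psi$ is of class $C^2$, and $\nabla^2\psi$ is bounded and Lipschitz.
\end{assumption}

\begin{assumption}[Elliptic diffusion]\label{ass:B}
We are in the stopping or the switching case, and:
\begin{enumerate}[label=(\roman*)]
\item $b,\sigma\in C_b^\infty$ and $a\ge cI$;
\item $f$ is of class $C^2$, with bounded first and second derivatives;
\item the functions $g^j$, and $\psi$ or $-c^{jl}$, are semiconvex.
\end{enumerate}
\end{assumption}

For $\lambda\ge1$, let $(Y^\lambda,Z^\lambda)$ solve the unreflected BSDE with terminal value $g(X_T)$ and generator $f^j+\lambda(\cO^j(x,y)-y^j)^+$. In the stopping case $(Y^\lambda,Z^\lambda)\to(Y,Z)$ in $\mathcal H^2$ as $\lambda\to\infty$ \cite[Section 6]{EKPPQ}.

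Under Assumption \ref{ass:B} we use three classical facts. In the first two, $0<r\le T$.
\begin{enumerate}[label=(F\arabic*)]
\item For bounded measurable $\phi$ and $1\le n\le3$, Malliavin integration by parts gives $\nabla^nP_r\phi(x)=\E[\phi(X^x_r)\mathcal W]$, where $X^x$ starts from $x$ and $\|\mathcal W\|_{L^4}\le Cr^{-n/2}$ \cite{KS,Nu}. By H\"older's inequality, if $\phi\ge0$,
\[
|\nabla^nP_r\phi|\le Cr^{-n/2}\|\phi\|_\infty^{1/4}(P_r\phi)^{3/4}.
\]
\item The transition density of $X$ satisfies $|\nabla_x^np_r(x,y)|\le Cr^{-n/2}\gamma_{cr}(y-x)$ for $0\le n\le3$ \cite[Chapter 9]{Fr}. For $t_i>s_0$, the density of $\bX_{t_i}$ is at most $C\gamma_{c(t_i-s_0)}(\cdot-x)$ \cite[Theorem 2.1]{LM}.
\item If $\phi$ is bounded and continuous on $[0,T]\times\R^d$, of class $C^{1,2}$ for $t<T$, and $\phi(T)=0$, then for $d+2<p<\infty$ \cite[Chapter IV, Sections 9--10]{LSU},
\[
\|\partial_t\phi\|_p+\|\nabla^2\phi\|_p\le C_p\big(\|(\partial_t+\cL)\phi\|_p+\|\phi\|_\infty\big).
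\]
\end{enumerate}
By (F2), $\|\nabla^nP_r\phi\|_\infty\le Cr^{(1-n)/2}\|\nabla\phi\|_\infty$ for $1\le n\le3$.

The next lemma contains a bound of Lewy--Stampacchia type on the penalty. Such bounds are well known; see \cite{EKPPQ,HT,GW,LP}. The version we need is proved in Appendix \ref{app:pen}.

\begin{lemma}\label{lem:pen}
Let Assumption \ref{ass:B} hold. Then $Y^\lambda_t=u(t,X_t)$ and $Z^{\lambda}_t=\nabla u(t,X_t)\sigma(X_t)$, where $u=u_\lambda$ is continuous, is of class $C^{1,2}$ for $t<T$, and solves
\begin{equation}\label{eq:pde}
\begin{gathered}
(\partial_t+\cL)u^j+F^j+k^j=0,\qquad u(T)=g,\\
F^j=f^j(t,x,u,\nabla u^j\sigma),\qquad k^j=\lambda\big(\cO^j(x,u)-u^j\big)^+ .
\end{gathered}
\end{equation}
The functions $u$, $\nabla u$, $F$ and $k$ are bounded uniformly in $\lambda$. As $\lambda\to\infty$, $u_\lambda$ converges locally uniformly to a function $u_\infty$ with $Y_t=u_\infty(t,X_t)$, and $Z^\lambda\to Z$ in $\mathcal H^2$.
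\end{lemma}

\section{H\"older regularity estimate for the penalized BSDEs}\label{sec:pen}

The first aim of this section is the following uniform estimate.

\begin{theorem}\label{thm:pen}
Under Assumption \ref{ass:A} or \ref{ass:B}, for all $\lambda\ge1$ and $0<\eps<T$,
\[
|Z^\lambda|\le C,\qquad \E\int_0^{T-\eps}|Z^\lambda_{t+\eps}-Z^\lambda_t|^2dt\le C\eps .
\]
\end{theorem}

The two settings are treated in the next two subsections. The last subsection proves the finer estimate needed for order one.

\subsection{Malliavin calculus for a smooth obstacle}\label{sec:smooth}

\begin{proof}[Proof of Theorem \ref{thm:pen} under Assumption \ref{ass:A}]
The pair $U=Y^\lambda-\psi(X)$, $V=Z^\lambda-(\nabla\psi\,\sigma)(X)$ solves the BSDE with terminal function $\tilde g=g-\psi\ge0$ and generator $\tilde f+\lambda y^-$, where
\begin{equation}\label{eq:tildef}
\tilde f(t,x,y,z)=f\big(t,x,y+\psi(x),z+\nabla\psi(x)\sigma(x)\big)+\cL\psi(x)
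\end{equation}
is Lipschitz. Since $\nabla\psi\,\sigma$ is bounded and Lipschitz, it suffices to prove the theorem for $V$. By mollification and the stability of Lipschitz BSDEs, we may assume that $b,\sigma,\tilde g,\tilde f$ are smooth and that $\lambda y^-$ is replaced by a smooth nonincreasing function. Let $-\alpha_t\le0$ be the derivative of this function at $U_t$. No constant below depends on $\alpha$.

Let $J$ and $\nabla U$ be the derivatives of $X$ and $U$ with respect to $x_0$. By \cite[Section 5]{EPQ}, $D_rU_t=\nabla U_tJ_r^{-1}\sigma(X_r)$ for $r\le t$, and
\[
V_t=D_tU_t=\Pi_t\,\sigma(X_t),\qquad \Pi_t:=\nabla U_tJ_t^{-1}.
\]
The process $\nabla U$ solves a linear BSDE, and variation of constants gives
\begin{gather*}
\Pi_t=\E_t\Big[\mathcal E_{t,T}\nabla\tilde g(X_T)J_TJ_t^{-1}+\int_t^T\mathcal E_{t,s}\nabla_x\tilde f\,J_sJ_t^{-1}ds\Big],\\
\mathcal E_{t,s}=\exp\Big(\int_t^s\big(\partial_y\tilde f-\alpha-\tfrac12|\nabla_z\tilde f|^2\big)dr+\int_t^s\nabla_z\tilde f\,dW_r\Big).
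\end{gather*}
As $\alpha\ge0$, this shows that $|\Pi|\le C$. The product rule, applied to the linear equations for $\nabla U$ and $J^{-1}$, then gives
\[
d\Pi_t=(\alpha_t\Pi_t+\Gamma_t)\,dt+\Upsilon_t\,dW_t,\qquad |\Gamma_t|\le C(1+|\Upsilon_t|).
\]
Apply It\^o's formula to $|\Pi|^2$ and drop the term $2\alpha|\Pi|^2\ge0$. This yields $\E\int_0^T|\Upsilon|^2dt\le C$. For each coordinate $\Pi^n$, Tanaka's formula gives
\[
\int_0^T\alpha_t|\Pi^n_t|\,dt\le|\Pi_T^n|+\int_0^T|\Gamma^n_t|\,dt-\int_0^T\operatorname{sgn}(\Pi^n_t)\Upsilon^n_t\,dW_t .
\]
Hence the increasing process $\Lambda_t=\int_0^t|\alpha\Pi+\Gamma|\,ds$ satisfies $\E\Lambda_T^2\le C$. Since $\int_0^{T-\eps}(\Lambda_{t+\eps}-\Lambda_t)^2dt\le\eps\Lambda_T^2$, we obtain
\[
\E\int_0^{T-\eps}|\Pi_{t+\eps}-\Pi_t|^2dt\le2\eps\,\E\Lambda_T^2+2\eps\,\E\int_0^T|\Upsilon_t|^2dt\le C\eps .
\]
The claim follows, because $\Pi$ and $\sigma$ are bounded and $\E|\sigma(X_{t+\eps})-\sigma(X_t)|^2\le C\eps$.
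\end{proof}

\subsection{An explicit representation in the elliptic case}

For the rest of this section Assumption \ref{ass:B} holds. We fix $\lambda$ and a mode $j$, and omit both from the notation. Extend $F$ and $k$ by zero after time $T$. By \eqref{eq:pde}, $u=u^g+u^F+u^k$, where
\begin{equation}\label{eq:rep}
u^g(t)=P_{T-t}g,\qquad u^F(t)=\int_0^{T}P_rF(t+r)\,dr,\qquad u^k(t)=\int_0^{T}P_rk(t+r)\,dr .
\end{equation}
All three have uniformly bounded gradients. Put $\tilde u=u^F+u^k$. Below, $\xi$ denotes either $X$ or $\bX$, started from an arbitrary point $(s_0,x)$. When $\xi=X$, we set $w=1$, $\Theta=0$ and $h=0$. The following lemma is proved in Appendix \ref{app:est}.

\begin{lemma}\label{lem:est}
There are functions $\fg,H\ge1$ on $[0,T)\times\R^d$ such that
\begin{gather}
|\nabla^2u^g|+\theta^{1/2}|\nabla^3u^g|\le C\fg,\label{eq:ug}\\
|\nabla\tilde u(t,y)-\nabla\tilde u(t',y')|\le\big(|y-y'|+|t-t'|^{1/2}\big)\big(H(t,y)+H(t',y')\big),\label{eq:haj}
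\end{gather}
and, for every $q\ge0$,
\begin{equation}\label{eq:kato}
\E\int_{s_0}^Tw_t^q\Big(\fg^2+H^4+|\nabla^2u^F|^2+|\nabla^2u^k|^2+|\nabla^3u^g|+|\nabla^3u^F|\Big)(t,\xi_t)\,dt\le C_q .
\end{equation}
\end{lemma}

Note that $\nabla^3u^k$ is absent from \eqref{eq:kato}. Since $|\Theta_t[\phi]|\le C\sqrt h\,w_t(|\nabla\phi|+|\nabla^2\phi|)(\bX_t)$, the lemma implies
\begin{equation}\label{eq:theta2}
\E\int_{s_0}^T\big(|\Theta_t[u(t)]|^2+|\Theta_t[u^g(t)]|^2\big)dt\le Ch .
\end{equation}

\begin{proposition}\label{prop:holder}
For $0<\eps<T-s_0$,
\[
\E\int_{s_0}^{T-\eps}|\nabla u(t+\eps,\xi_{t+\eps})-\nabla u(t,\xi_t)|^2dt\le C(\eps+h).
\]
\end{proposition}

\begin{proof}
We have $\E|\xi_{t+\eps}-\xi_t|^4\le C\eps^2$. By \eqref{eq:haj}, Cauchy--Schwarz and \eqref{eq:kato}, the contribution of $\tilde u$ is at most $C\eps$.

For $u^g$, the times with $t+\eps>T-h$ contribute at most $Ch$, since the gradient is bounded. On $[s_0,T-h)$ we apply It\^o's formula to $\nabla u^g(t,\xi_t)$. Differentiating $(\partial_t+\cL)u^g=0$ gives $|(\partial_t+\cL)\nabla u^g|\le C\fg$. Also $|\Theta_t[\nabla u^g(t)]|\le C\sqrt{h/\theta}\,w_t\fg\le Cw_t\fg$, and the diffusion coefficient is at most $C\fg$. So the mean square of the increment over $[t,t+\eps]$ is at most $C\,\E\int_t^{t+\eps}w_s^2\fg^2(s,\xi_s)\,ds$. Integrate in $t$ and use \eqref{eq:kato}.
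\end{proof}

Taking $\xi=X$ proves Theorem \ref{thm:pen} under Assumption \ref{ass:B}.

\subsection{A second-order estimate up to a stopping time}

Estimate \eqref{eq:theta2} says that $\Theta_t[u(t)]$ has size $\sqrt h$. We now show that its conditional mean is smaller, as long as the obstacle has pushed little. The first step is the duality argument for weak errors of \cite{CKL}.

\begin{lemma}\label{lem:step}
Let $t\in(t_i,t_{i+1})$ and let $\phi$ have bounded derivatives up to order three. Then
\begin{align}
|\E_{t_i}\Theta_t[\phi]|&\le Ch\,\E_{t_i}\big[w_t(|\nabla\phi|+|\nabla^2\phi|+|\nabla^3\phi|)(\bX_t)\big],\label{eq:step1}\\
|\E_{t_i}\Theta_t[\phi]|&\le C\,\E_{t_i}\big[w_t|\nabla\phi|(\bX_t)\big].\label{eq:step2}
\end{align}
\end{lemma}

\begin{proof}
Put $y=\bX_{t_i}$, $s=t-t_i$ and $\Delta=W_t-W_{t_i}$, so that $\bX_t=y+sb(y)+\sigma(y)\Delta$. Let $\chi$ be an entry of $a$ or $b$. Then $\chi(\bX_t)-\chi(y)=\nabla\chi(y)\sigma(y)\Delta+O(sw_t)$. Gaussian integration by parts gives
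\[
\E_{t_i}[\Delta^\top\varphi(\bX_t)]=s\,\E_{t_i}[\nabla\varphi(\bX_t)]\sigma(y).
\]
Taking for $\varphi$ the first and second derivatives of $\phi$ proves \eqref{eq:step1}.

For \eqref{eq:step2}, use the same identity from right to left, with $\varphi=(\chi(y)-\chi)\,\partial_n\phi$. This removes one derivative from the second-order term. The resulting weight is at most $C(1+(s+|\Delta|)|\Delta|/s)\le Cw_t$.
\end{proof}

\begin{proposition}\label{prop:occupation}
Let $\tau$ be a stopping time with values in $\pi\cap[s_0,T]$, and let $A=\E\int_{s_0}^\tau k(t,\bX_t)\,dt$. Then
\[
\E\int_{s_0}^\tau\big|\E_{\eta(t)}\Theta_t[u(t)]\big|\,dt\le C\big(h+\sqrt{hA}\big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:step1} and \eqref{eq:kato}, $u^g$ and $u^F$ contribute at most $Ch$. For $u^k$, put $\phi_{t,r}=P_rk(t+r)$ and
\begin{gather*}
\omega(r)=r^{-1/2}\min(1,h/r),\qquad S(r)=\E\int_{s_0}^\tau\phi_{t,r}(\bX_t)\,dt,\\
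M=\int_0^T\omega(r)S(r)^{3/4}dr .
\end{gather*}
For fixed $\lambda$ the function $k$ is Lipschitz in $x$, so $\|\nabla^2\phi_{t,r}\|_\infty\le C_\lambda r^{-1/2}$. This justifies the exchanges of integrals below.

Lemma \ref{lem:step}, (F1) and H\"older's inequality give
\begin{equation}\label{eq:kernel}
\big|\E_{\eta(t)}\Theta_t[\phi_{t,r}]\big|\le C\omega(r)\big(\E_{\eta(t)}\phi_{t,r}(\bX_t)\big)^{3/4}\le C\omega(r).
\end{equation}
The event $\{t<\tau\}=\{\eta(t)<\tau\}$ belongs to $\mathcal F_{\eta(t)}$. Hence, by H\"older's inequality again,
\begin{equation}\label{eq:kernel2}
\E\int_{s_0}^\tau\big|\E_{\eta(t)}\Theta_t[\phi_{t,r}]\big|\,dt\le C\omega(r)S(r)^{3/4}.
\end{equation}
By \eqref{eq:rep}, the contribution of $u^k$ is therefore at most $CM$.

To bound $M$, we compare $S(r)$ with $A$. For $t+r\le T$, apply \eqref{eq:ito} to $s\mapsto P_{t+r-s}k(t+r)$ on $[t,t+r]$:
\[
\phi_{t,r}(\bX_t)=\E_t\,k(t+r,\bX_{t+r})-\int_0^r\E_t\,\Theta_{t+r-\rho}[\phi_{t+r-\rho,\rho}]\,d\rho .
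\]
Multiply by $\mathbf 1_{\{t<\tau\}}$ and take expectations. With $s=t+r-\rho\ge t$, the indicator is $\mathcal F_{\eta(s)}$-measurable, so we may replace $\Theta_s$ by $\E_{\eta(s)}\Theta_s$. Now integrate in $t$. For fixed $\rho$, the variable $s$ stays in $[s_0,(\tau+r)\wedge T]$. We use \eqref{eq:kernel2} for $s<\tau$, and \eqref{eq:kernel} on the remaining interval, whose length is at most $r$. This gives
\[
S(r)\le A+Cr+C\int_0^r\omega(\rho)\big(S(\rho)^{3/4}+r\big)d\rho\le C(A+r+M).
\]
Since $\int_0^T\omega(r)\,dr\le4\sqrt h$ and $\int_0^T\omega(r)r^{3/4}dr\le Ch$, it follows that
\[
M\le C\sqrt h\,(A+M)^{3/4}+Ch\le C\sqrt{h(A+M)}+Ch .
\]
In the last step we used that $A$ and $M$ are bounded. Thus $M\le C(h+\sqrt{hA})$.
\end{proof}

\section{H\"older regularity estimate for the reflected BSDE}\label{sec:reg}

\subsection{Main result}

\begin{theorem}\label{thm:reg}
Under Assumption \ref{ass:A} or \ref{ass:B}, the process $Z$ is bounded, \eqref{eq:intro-reg} holds, and
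\[
\sum_{i=0}^{N-1}\E\int_{I_i}|Z_t-\av Z_i|^2dt\le Ch .
\]
\end{theorem}

\begin{proof}
In both settings $Z^\lambda\to Z$ in $\mathcal H^2$, and the two bounds of Theorem \ref{thm:pen} are preserved under this convergence. The last estimate then follows from \eqref{eq:cells}.
\end{proof}

\subsection{Examples}

\begin{example}[American options]
Let $X$ be the vector of log-prices in a local volatility model with smooth, bounded and uniformly elliptic coefficients. The basket put $(1-\sum_n\alpha_ne^{x_n})^+$, with $\alpha_n>0$, and the put on the minimum $(1-\min_ne^{x_n})^+$ are bounded, Lipschitz and semiconvex. Assumption \ref{ass:B} holds when $g=\psi$ is one of these payoffs and, for instance, $f=-ry$ or $f=-ry+\sqrt{1+|z|^2}$.
\end{example}

\begin{example}[Optimal switching]
For the same diffusion, take $g=0$, running profits $f^j\in C^2_b([0,T]\times\R^d)$, and constant costs satisfying \eqref{eq:costs}. Assumption \ref{ass:B} holds. Smooth terms in $(y,z^j)$ with bounded derivatives may be added to $f^j$.
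\end{example}

\begin{example}[A concave kink]
Let $d=1$, $X=W$, $f=-1$ and $g=\psi=-|\sin x|$. Since $\psi''\le1$ in the sense of distributions, $\psi(W_t)-t$ is a supermartingale. Hence $Y=\psi(W)$ and $Z=\psi'(W)$. For $t\in[T/4,T/2]$ and small $\eps$, with probability at least $c\sqrt\eps$ the points $W_t$ and $W_{t+\eps}$ lie within $\sqrt\eps$ of the origin and on opposite sides of it. On this event $|Z_{t+\eps}-Z_t|\ge1$. The left side of \eqref{eq:intro-reg} is thus at least $c\sqrt\eps$, so semiconvexity cannot be dropped from Assumption \ref{ass:B}.
\end{example}

\section{Numerical approximation of the reflected BSDE}\label{sec:num}

\subsection{An explicit Euler scheme}

For bounded $\phi$, define
\[
\sQ\phi(x)=\E\,\phi\big(x+hb(x)+\sigma(x)W_h\big),\qquad
\sR\phi(x)=h^{-1}\E\big[\phi\big(x+hb(x)+\sigma(x)W_h\big)W_h^\top\big].
\]
Set $v_N=g$ and, for $i<N$,
\begin{equation}\label{eq:scheme}
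\tilde v^j_i=\sQ v^j_{i+1}+hf^j\big(t_i,\cdot,\sQ v_{i+1},\sR v^j_{i+1}\big),\qquad
v^j_i=\max\big\{\tilde v^j_i,\ \cO^j(\cdot,\tilde v_i)\big\}.
\end{equation}
The approximations of $Y$ and $Z$ are $Y^\pi_i=v_i(\bX_{t_i})$ and $Z^\pi_i=\sR v_{i+1}(\bX_{t_i})$. This is the explicit form of the scheme in \cite{MZ,BC,CEK12}, with reflection at every grid point.

We record two properties of the scheme. First, it is bounded uniformly in $h$. Indeed, linearize $f$ in $z$ and use $\E|1+pW_h|\le(1+|p|^2h)^{1/2}$ for row vectors $p$. This gives
\[
\max_j\|\tilde v^j_i\|_\infty\le(1+Ch)\max_j\|v^j_{i+1}\|_\infty+Ch .
\]
The maximum in \eqref{eq:scheme} does not increase the left side, except possibly up to $\|\psi\|_\infty$. Second, in the switching case, \eqref{eq:costs} implies that
\begin{equation}\label{eq:proj}
v_i^j\ge v^l_i-c^{jl}\ \text{ for all }l,\quad\text{with equality for some $l\ne j$ wherever }v_i^j>\tilde v^j_i .
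\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:A} or \ref{ass:B}, the scheme satisfies \eqref{eq:intro-strong}. Under Assumption \ref{ass:B} we also have
\begin{equation}\label{eq:orderone}
\max_{0\le i\le N}\ \sup_{x\in\R^d}|v_i(x)-u_\infty(t_i,x)|\le Ch .
\end{equation}
\end{theorem}

\begin{remark}
Both orders are optimal, already when the obstacle is inactive. Take $X=W$ in dimension one and $\psi=-2$. If $f=0$ and $g=\cos$, then $Z_t=-e^{-(T-t)/2}\sin W_t$ and $\sum_i\E\int_{I_i}|Z_t-\av Z_i|^2dt\ge ch$. If $f=y$ and $g=1$, then $Y_0-Y^\pi_0=e^T-(1+h)^N\ge ch$.
\end{remark}

Since the scheme and the solution are bounded, we may assume in the proofs that $h$ is small.

\subsection{Proof of Theorem \ref{thm:main} for a smooth obstacle}

Put $U=Y-\psi(X)$ and $V=Z-(\nabla\psi\,\sigma)(X)$. This pair solves the BSDE with generator \eqref{eq:tildef}, reflected at zero. The process $U$ is bounded, by comparison with an ordinary differential equation, and $V$ is bounded by Theorem \ref{thm:reg}. By \cite[Proposition 4.2]{EKPPQ}, $dK_t=k_t\,dt$ with
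\begin{equation}\label{eq:fit}
0\le k_t\le C\mathbf 1_{\{U_t=0\}},\qquad V_t\mathbf 1_{\{U_t=0\}}=0,\qquad dt\otimes d\mathbb P\text{-a.e.}
\end{equation}
In particular $U$ has a bounded drift. Set $\kappa_i=\E_{t_i}\int_{I_i}k_t\,dt$ and $r_i=\E_{t_i}\int_{I_i}|V_t-\av V_i|^2dt$. By Theorem \ref{thm:reg}, $\sum_i\E r_i\le Ch$.

\medskip\noindent\emph{Step 1: Complementarity on the grid.} For $s\in I_i$,
\[
U_s-U_{t_i}=O(h)+\int_{t_i}^s(V_t-\av V_i)\,dW_t+\av V_i(W_s-W_{t_i}).
\]
On $\{k_s>0\}$ we have $U_s=0$ and $\av V_i=\av V_i-V_s$, by \eqref{eq:fit}. Multiply by $k_s$, integrate over $I_i$ and use Cauchy--Schwarz. We find $\E[U_{t_i}\kappa_i]\le C(h^2+h\sqrt{\E r_i})\le C(h^2+\E r_i)$. Therefore
\begin{equation}\label{eq:compl}
\sum_i\E[U_{t_i}\kappa_i]\le Ch .
\end{equation}

\medskip\noindent\emph{Step 2: Energy estimate.} Let $U^\pi_i=Y^\pi_i-\psi(\bX_{t_i})$ and $V_i^\pi=Z^\pi_i-\sR\psi(\bX_{t_i})$. Taylor's formula gives $\sQ\psi=\psi+h\cL\psi+O(h^{3/2})$ and $\sR\psi=\nabla\psi\,\sigma+O(\sqrt h)$. Hence
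\[
U^\pi_i=\E_{t_i}U^\pi_{i+1}+h\tilde f\big(t_i,\bX_{t_i},\E_{t_i}U^\pi_{i+1},V^\pi_i\big)+O(h^{3/2})+\beta_i,
\]
where $\beta_i=(v_i-\tilde v_i)(\bX_{t_i})\ge0$, $U^\pi_i\ge0$ and $\beta_iU_i^\pi=0$.

Put $\delta_i=U^\pi_i-U_{t_i}$ and $\zeta_i=h^{-1}\E_{t_i}[\delta_{i+1}\Delta W_i^\top]$. As the drift of $U$ is bounded, $|V^\pi_i-\av V_i-\zeta_i|\le C\sqrt h$. Consequently
\[
\delta_i=\E_{t_i}\delta_{i+1}+\ell_i+\beta_i-\kappa_i,\qquad |\ell_i|\le Ch\big(|\E_{t_i}\delta_{i+1}|+|\zeta_i|+\chi_i\big),
\]
where $\chi_i=\sqrt h+|X_{t_i}-\bX_{t_i}|+\sqrt{r_i/h}$ satisfies $\sum_ih\,\E\chi_i^2\le Ch$. The sign conditions give $\delta_i(\beta_i-\kappa_i)\le U_{t_i}\kappa_i$. Bessel's inequality gives $(\E_{t_i}\delta_{i+1})^2\le\E_{t_i}\delta_{i+1}^2-h|\zeta_i|^2$. Insert both into
\[
\delta_i^2\le(\E_{t_i}\delta_{i+1})^2+2\delta_i(\ell_i+\beta_i-\kappa_i)
\]
and use Young's inequality. We obtain
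\[
(1-Ch)\E\delta_i^2+\tfrac h2\E|\zeta_i|^2\le(1+Ch)\E\delta_{i+1}^2+Ch\,\E\chi_i^2+2\E[U_{t_i}\kappa_i].
\]
Since $\E\delta_N^2\le Ch$, Gronwall's lemma and \eqref{eq:compl} yield $\max_i\E\delta_i^2+\sum_ih\,\E|\zeta_i|^2\le Ch$. Adding back the terms in $\psi$ and using $\sum_i\E r_i\le Ch$ proves \eqref{eq:intro-strong}. \qed

\subsection{Proof of Theorem \ref{thm:main} in the elliptic case}

Fix $\lambda\ge1/h$ and write $u=u_\lambda$. By Lemma \ref{lem:pen},
\begin{equation}\label{eq:almost}
u^j\ge\cO^j(\cdot,u)-Ch .
\end{equation}
We first compare the scheme with $u$. Start $\bX$ from an arbitrary $(s_0,x)$ and put
\[
\hat Y_t=u(t,\bX_t),\qquad \hat Z_t=\nabla u(t,\bX_t)\sigma(\bX_{\eta(t)}),\qquad \Theta_t=\Theta_t[u(t)].
\]
With $F$ and $k$ evaluated at $(t,\bX_t)$, formula \eqref{eq:ito} becomes
\begin{equation}\label{eq:hatY}
d\hat Y_t=(\Theta_t-F-k)\,dt+\hat Z_t\,dW_t .
\end{equation}
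Define $q_i=h^2+\E_{t_i}\int_{I_i}(|\Theta_t|^2+|\hat Z_t-\av{\hat Z}_i|^2)\,dt$. By \eqref{eq:theta2}, Proposition \ref{prop:holder} and \eqref{eq:cells},
\begin{equation}\label{eq:q}
\sum_{t_i\ge s_0}\E q_i\le Ch .
\end{equation}

\medskip\noindent\emph{Step 1: Consistency.} Fix a mode $j$. Let $\kappa_i=\E_{t_i}\int_{I_i}k^j\,dt$ and
\[
\rho_i=\Big(\sQ u^j(t_{i+1})+hf^j\big(t_i,\cdot,\sQ u(t_{i+1}),\sR u^j(t_{i+1})\big)-u^j(t_i)\Big)(\bX_{t_i})+\kappa_i .
\]
We claim that
\begin{equation}\label{eq:rho}
|\rho_i|\le\int_{I_i}|\E_{t_i}\Theta^j_t|\,dt+Cq_i+Ch\sqrt{\kappa_i}.
\end{equation}
Let $\Xi_i=\int_{I_i}(\Theta_t-F-k)\,dt$. By \eqref{eq:hatY}, at the point $\bX_{t_i}$,
\begin{equation}\label{eq:QR}
\sQ u(t_{i+1})=\hat Y_{t_i}+\E_{t_i}\Xi_i,\qquad \sR u^j(t_{i+1})=\av{\hat Z^j}_i+h^{-1}\E_{t_i}[\Xi^j_i\Delta W_i^\top].
\end{equation}
Put $p_i=(t_i,\bX_{t_i},\hat Y_{t_i},\av{\hat Z^j}_i)$. The Lipschitz property of $f$ gives
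\[
|\rho_i|\le\Big|\E_{t_i}\int_{I_i}\Theta^j_t\,dt\Big|+\Big|\E_{t_i}\int_{I_i}\big(F^j-f^j(p_i)\big)dt\Big|+Ch|\E_{t_i}\Xi_i|+C\big|\E_{t_i}[\Xi^j_i\Delta W_i]\big| .
\]
The third term is at most $Cq_i$, because $F$ and $k$ are bounded.

For the second term, write $F^j=f^j(p_i+d_t)$ with
\[
d_t=\Big(t-t_i,\ \bX_t-\bX_{t_i},\ \hat Y_t-\hat Y_{t_i},\ \hat Z^j_t-\av{\hat Z^j}_i+\nabla u^j(t,\bX_t)\big(\sigma(\bX_t)-\sigma(\bX_{t_i})\big)\Big).
\]
Then $\E_{t_i}\int_{I_i}|d_t|^2dt\le Cq_i$. We also have $|\E_{t_i}\int_{I_i}d_t\,dt|\le Cq_i$. For the first three components this follows from their equations. In the fourth, $\hat Z^j_t-\av{\hat Z^j}_i$ has zero conditional average. In the remaining product, write
\[
\nabla u^j(t,\bX_t)=\av{\hat Z^j}_i\,\sigma(\bX_{t_i})^{-1}+\big(\hat Z^j_t-\av{\hat Z^j}_i\big)\sigma(\bX_{t_i})^{-1}.
\]
For the first part use $|\E_{t_i}\sigma(\bX_t)-\sigma(\bX_{t_i})|\le Ch$, and for the second use Cauchy--Schwarz. Taylor's formula for $f^j$ now bounds the second term by $Cq_i$.

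In the fourth term we may replace $F^j$ by $F^j-f^j(p_i)$, since $\E_{t_i}\Delta W_i=0$. Moreover, $\E_{t_i}(\int_{I_i}k^jdt)^2\le Ch\kappa_i$. By Cauchy--Schwarz, this term is at most $Ch(\sqrt{q_i}+\sqrt{\kappa_i})$. As $h\sqrt{q_i}\le q_i$, this proves \eqref{eq:rho}.

\medskip\noindent\emph{Step 2: Estimates up to a stopping time.} For $s\in\pi$ let
\[
e(s)=\max_{t_i\ge s}\ \max_l\|v^l_i-u^l(t_i)\|_\infty\le C .
\]
Take grid points $s_*<s^*$ with $s^*-s_*\le\eps$, so that $h\le\eps$. Write $e=e(s_*)$ and $e^*=e(s^*)$, and let $s_*\le s_0<s^*$. In Steps 2--4 the constants do not depend on $\eps$, until $\eps$ is fixed. Put
\begin{gather*}
\delta_{t_i}=v^j_i(\bX_{t_i})-u^j(t_i,\bX_{t_i}),\qquad \beta_i=(v^j_i-\tilde v^j_i)(\bX_{t_i})\ge0,\\
\zeta_i=h^{-1}\E_{t_i}[\delta_{t_{i+1}}\Delta W_i^\top].
\end{gather*}
The definitions give
\begin{equation}\label{eq:delta}
\delta_{t_i}=\E_{t_i}\delta_{t_{i+1}}+\ell_i+\rho_i+\beta_i-\kappa_i,\qquad|\ell_i|\le Ch(e+|\zeta_i|).
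\end{equation}
Let $\tau$ be a stopping time with values in $\pi\cap[s_0,s^*]$. Denote by $A$, $B$, $L$, $R$ and $\mathcal V$ the expected sums, over $s_0\le t_i<\tau$, of $\kappa_i$, $\beta_i$, $|\ell_i|$, $|\rho_i|$ and $h|\zeta_i|^2$, respectively. Then
\begin{gather}
\big|\delta_{s_0}-\E\delta_\tau+A-B\big|\le L+R,\label{eq:a}\\
\mathcal V\le e^2+2e(A+B+L+R),\label{eq:b}\\
L\le C\big(\eps e+\sqrt{\eps\mathcal V}\big),\qquad R\le C\big(h+\sqrt{hA}\big).\label{eq:c}
\end{gather}
Indeed, \eqref{eq:a} follows by summing \eqref{eq:delta}. For \eqref{eq:b}, sum the inequality
\[
h|\zeta_i|^2\le\E_{t_i}\delta_{t_{i+1}}^2-(\E_{t_i}\delta_{t_{i+1}})^2\le\E_{t_i}\delta_{t_{i+1}}^2-\delta_{t_i}^2+2e\,\big|\delta_{t_i}-\E_{t_i}\delta_{t_{i+1}}\big| .
\]
The bound on $L$ is Cauchy--Schwarz. The bound on $R$ follows from \eqref{eq:rho}, \eqref{eq:q}, Proposition \ref{prop:occupation} and $\E\sum_{t_i<\tau}h\sqrt{\kappa_i}\le\sqrt{ThA}$.

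Suppose now that $\min(A,B)\le Ch$. Then \eqref{eq:a} gives $A+B\le C(e+L+R+h)$, and \eqref{eq:b} gives the same bound for $\sqrt{\mathcal V}$. If $\eps$ is small, \eqref{eq:c} yields $L\le C\sqrt\eps(e+R+h)$. Hence $A\le C(e+R+h)$, and so $R\le C(h+\sqrt{he})$. Since $\sqrt{he}\le\sqrt\eps\,e+h/\sqrt\eps$, we conclude that
\begin{equation}\label{eq:small}
L+R\le C\mathcal E,\qquad \mathcal E:=\sqrt\eps\,e+h/\sqrt\eps .
\end{equation}
We take $\eps\le1$, so that $h\le\mathcal E$.

\medskip\noindent\emph{Step 3: Two stopping times.} Let $\tau^+$ be the first $t_i\ge s_0$ with $\beta_i>0$, capped at $s^*$. For this stopping time $B=0$. Let $\tau^\circ$ be the first time $t\ge s_0$ at which $\hat Y^j_t\le\cO^j(\bX_t,\hat Y_t)$. Let $\tau^-$ be the first grid point not smaller than $\tau^\circ$, capped at $s^*$. As $k^j$ vanishes before $\tau^\circ$, this stopping time has $A\le Ch$. By \eqref{eq:a} and \eqref{eq:small},
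\begin{equation}\label{eq:pm}
\delta_{s_0}\le\E\delta_{\tau^+}+C\mathcal E,\qquad -\delta_{s_0}\le-\E\delta_{\tau^-}+C\mathcal E .
\end{equation}
The event $\{\tau^-<s^*\}$ belongs to $\mathcal F_{\tau^\circ}$. On this event, define the overshoot
\[
\Gamma=\hat Y_{\tau^-}-\psi(\bX_{\tau^-})\qquad\text{or}\qquad \Gamma=\hat Y^j_{\tau^-}-\hat Y^l_{\tau^-}+c^{jl}(\bX_{\tau^-}),
\]
in the stopping and the switching case, respectively. Here $l$ is the smallest index attaining the maximum in $\cO^j$ at time $\tau^\circ$. Set $\Gamma=0$ off this event.

The same expressions are nonpositive at time $\tau^\circ$. By semiconvexity and mollification, $-\psi(\bX_t)-Ct$ and $c^{jl}(\bX_t)-Ct$ are supermartingales. Since $\tau^--\tau^\circ\le h$, \eqref{eq:hatY} and \eqref{eq:theta2} give
\begin{equation}\label{eq:Gamma}
\E\Gamma\le Ch+C\sqrt h\Big(\E\int_{s_0}^T|\Theta_t|^2dt\Big)^{1/2}\le Ch .
\end{equation}

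\medskip\noindent\emph{Step 4: The value functions.} We show that
\begin{equation}\label{eq:block}
e\le e^*+C\mathcal E .
\end{equation}
On $\{\tau^\pm=s^*\}$ we have $|\delta_{\tau^\pm}|\le e^*$. In the stopping case, $\delta_{\tau^+}\le Ch$ on $\{\tau^+<s^*\}$ by \eqref{eq:almost}, and $-\delta_{\tau^-}\le\Gamma$ on $\{\tau^-<s^*\}$. So \eqref{eq:block} follows from \eqref{eq:pm} and \eqref{eq:Gamma}.

In the switching case we perturb $u$ by a multiple of itself, a classical device for quasi-variational inequalities \cite{BL}. For $0<\nu\le1$ put
\[
\phi^{\pm,l}_{t_i}=\pm\big(v^l_i-u^l(t_i)\big)+\nu u^l(t_i),
\]
and let $\Phi^\pm$ be the supremum of this function over all modes, all $x$ and all $t_i\in[s_*,s^*]$. By \eqref{eq:hatY} and \eqref{eq:theta2}, $\hat Y^j_{s_0}\le\E\hat Y^j_{\tau^\pm}+C\eps$. Together with \eqref{eq:pm}, this gives
\[
\phi^{\pm,j}_{s_0}(x)\le\E\,\phi^{\pm,j}_{\tau^\pm}(\bX_{\tau^\pm})+C\mathcal E+C\eps\nu .
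\]
We bound the random variable under the expectation in three cases.
\begin{itemize}
\item On $\{\tau^\pm=s^*\}$ it is at most $e^*+C\nu$.
\item On $\{\tau^+<s^*\}$, \eqref{eq:proj} gives $l\ne j$ with $v^j=v^l-c^{jl}$. By \eqref{eq:almost},
\[
\phi^{+,j}=v^j-(1-\nu)u^j\le\phi^{+,l}-\nu c^{jl}+Ch\le\Phi^+-\nu c_0+Ch .
\]
\item On $\{\tau^-<s^*\}$, with $l$ as in Step 3, we have $u^j=u^l-c^{jl}+\Gamma$ and $v^j\ge v^l-c^{jl}$. Hence
\[
\phi^{-,j}=(1+\nu)u^j-v^j\le\Phi^--\nu c_0+(1+\nu)\Gamma .
\]
\end{itemize}
Use \eqref{eq:Gamma} and take the supremum over $j$, $s_0$ and $x$. For some constant $C_1$ we get
\[
\Phi^\pm\le\max\big\{\Phi^\pm-\nu c_0,\ e^*+C_1\nu\big\}+C_1\mathcal E+C_1\eps\nu .
\]
Choose $\nu=4C_1\mathcal E/c_0$. Since $e\le C$ and $h\le\eps$, we have $\mathcal E\le C\sqrt\eps$. So for small $\eps$, both $\nu\le1$ and $C_1\eps\le c_0/4$ hold. The last two terms then add up to at most $\nu c_0/2$. The maximum therefore cannot be attained by its first entry, and $\Phi^\pm\le e^*+C\nu$. As $u$ is bounded, \eqref{eq:block} follows.

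Now fix $\eps$ so small that the term $C\sqrt\eps\,e$ in \eqref{eq:block} is at most $e/2$. Then $e(s_*)\le2e(s^*)+Ch$. We have $e(T)=0$, and $[0,T]$ is covered by at most $1+2T/\eps$ such blocks. Hence $e(0)\le Ch$. Letting $\lambda\to\infty$ proves \eqref{eq:orderone}. Since $u_\infty$ is Lipschitz in $x$, we also get $|Y_{t_i}-Y^\pi_i|\le C|X_{t_i}-\bX_{t_i}|+Ch$. This is the bound on $Y$ in \eqref{eq:intro-strong}.

\medskip\noindent\emph{Step 5: The martingale integrand.} Inequalities \eqref{eq:a}--\eqref{eq:c} do not require $\eps$ to be small. Apply them with $(s_0,x)=(0,x_0)$, $s_*=0$ and $\tau=s^*=\eps=T$. Now $e\le Ch$ and $A+R\le C$, so $B+L\le C(1+\sqrt{\mathcal V})$. Then \eqref{eq:b} gives $\mathcal V\le Ch$. By \eqref{eq:QR},
\[
h\big|Z^{\pi,j}_i-\av{\hat Z^j}_i\big|^2\le2h|\zeta_i|^2+2\E_{t_i}|\Xi_i^j|^2\le2h|\zeta_i|^2+Cq_i .
\]
With \eqref{eq:q}, this shows that $\sum_i\E\int_{I_i}|\hat Z_t-Z^\pi_i|^2dt\le Ch$.

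It remains to compare $\hat Z$ with $Z^\lambda$. Split both according to $u=u^g+\tilde u$. For $\tilde u$, use \eqref{eq:haj} at the points $(t,X_t)$ and $(t,\bX_t)$. Cauchy--Schwarz, \eqref{eq:kato} and $\E|X_t-\bX_t|^4\le Ch^2$ bound the squared $\mathcal H^2$ distance by $Ch$. For $u^g$, It\^o's formula gives
\begin{multline*}
\int_0^T\Big(\nabla u^g(t,X_t)\sigma(X_t)-\nabla u^g(t,\bX_t)\sigma(\bX_{\eta(t)})\Big)dW_t\\
=g(X_T)-g(\bX_T)+\int_0^T\Theta_t[u^g(t)]\,dt .
\end{multline*}
By \eqref{eq:theta2}, the right side has mean square at most $Ch$. Thus $\sum_i\E\int_{I_i}|Z^\lambda_t-Z^\pi_i|^2dt\le Ch$, and letting $\lambda\to\infty$ finishes the proof. \qed

\appendix

\section{Proof of Lemma \ref{lem:pen}}\label{app:pen}

By (F2) and a contraction argument, the equation
\begin{equation}\label{eq:mild}
u(t)=P_{T-t}g+\int_0^{T-t}P_r(F+k)(t+r)\,dr
\end{equation}
has a unique continuous solution with $u$ and $\nabla u$ bounded. For $t<T$, both are locally H\"older continuous, and hence so are $F$ and $k$. By Schauder theory, $u$ solves \eqref{eq:pde} classically, with locally H\"older continuous second derivatives. It\^o's formula identifies $(Y^\lambda,Z^\lambda)$.

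Let $\Lambda(t)=\sup_{s\in[t,T)}(\|u(s)\|_\infty+\|\nabla u(s)\|_\infty)$. We claim that
\begin{equation}\label{eq:LS}
k\le C(1+\Lambda(t))\quad\text{on }[t,T]\times\R^d .
\end{equation}
Consider the switching case. Let $\varpi(x)=\sqrt{1+|x|^2}$ and $0<\nu\le1$. Suppose that the maximum of $\cO^j(x,u)-u^j-\nu\varpi$, over all modes and over $[t,T]\times\R^d$, is positive. Let it be attained at $(j,s,x)$. Then $s<T$. Let $l$ attain the maximum in $\cO^j$ at this point.

We first check that $k^l(s,x)=0$. For $n\ne j,l$, \eqref{eq:costs} gives $u^n-c^{ln}\le u^n-c^{jn}+c^{jl}\le u^l$. For $n=j$, we have $u^j-c^{lj}<u^l-c^{jl}-c^{lj}<u^l$.

The Lipschitz semiconvex function $-c^{jl}$ is touched from below at $x$ by a quadratic polynomial $\varphi$ with $|\nabla\varphi(x)|+|\nabla^2\varphi|\le C$. So $u^l-u^j+\varphi-\nu\varpi$ has a maximum over $[t,T]\times\R^d$ at $(s,x)$. Applying $\partial_t+\cL$ there gives
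\[
k^j\le F^l-F^j-\cL\varphi+\nu\cL\varpi\le C(1+\Lambda(t)).
\]
Therefore $\lambda(\cO^n(\cdot,u)-u^n-\nu\varpi)\le C(1+\Lambda(t))$ on $[t,T]\times\R^d$, for every mode $n$. Letting $\nu\to0$ proves \eqref{eq:LS}. In the stopping case the argument is the same, with $\psi$ in place of $u^l-c^{jl}$.

By \eqref{eq:mild}, \eqref{eq:LS} and (F2),
\[
\Lambda(t)\le C+C\int_0^{T-t}r^{-1/2}\big(1+\Lambda(t+r)\big)dr .
\]
The singular Gronwall lemma gives $\Lambda\le C$, and the uniform bounds follow.

As $F+k$ is uniformly bounded, \eqref{eq:mild} shows that $u_\lambda-P_{T-\cdot}g$ and its gradient are H\"older continuous, uniformly in $\lambda$. From any sequence $\lambda\to\infty$ we can thus extract a subsequence along which they converge locally uniformly. Along it, $Y^\lambda$ converges uniformly in time almost surely, and $Z^\lambda$ converges in $\mathcal H^2$. By the BSDE, the processes $K^\lambda_t=\int_0^tk(s,X_s)\,ds$ converge in $L^2$ for each $t$. They are nondecreasing and uniformly Lipschitz, so they converge uniformly in probability. The relations
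\[
Y^{\lambda,j}\ge\cO^j(X,Y^\lambda)-C/\lambda,\qquad \int_0^T\big(Y^{\lambda,j}-\cO^j(X,Y^\lambda)\big)^+dK^{\lambda,j}=0
\]
pass to the limit. So the limit solves \eqref{eq:rbsde}. This holds for every starting point of $X$, and uniqueness shows that the whole family converges. \qed

\section{Proof of Lemma \ref{lem:est}}\label{app:est}

\emph{Step 1: Gaussian averages.} Given $\bX_{\eta(t)}=y$, the variable $\bX_t$ is Gaussian, and its density multiplied by $w_t^q$ is at most $C_q\gamma_{c(t-\eta(t))}(\cdot-y)$. Together with (F2), this gives, for both choices of $\xi$ and for $\phi\ge0$,
\begin{equation}\label{eq:gauss}
\E[w_t^q\phi(\xi_t)]\le C_qG_{c(t-s_0)}\phi(x).
\end{equation}
Let $p>d+2$, with conjugate exponent $p'$. Then $p'/2+d(p'-1)/2<1$. Split $\R^d$ into unit cubes, apply H\"older's inequality on each, and sum using the Gaussian decay. We obtain
\begin{equation}\label{eq:krylov}
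\E\int_{s_0}^Tw_t^q\,\theta^{-1/2}|\phi(t,\xi_t)|\,dt\le C_{p,q}\|\phi\|_p .
\end{equation}

\medskip\noindent\emph{Step 2: The terminal part.} By semiconvexity, for a large constant $C_0$ the measure $\mu=\Delta g+C_0\,dx$ dominates Lebesgue measure, and $|\nabla^2g|\le C\mu$. As $g$ is Lipschitz, $\|G_r\mu\|_\infty\le C(1+r^{-1/2})$.

Fix $(t,y)$, and let $\varphi$ be the affine function tangent to $G_\theta g$ at $y$. The heat equation and Taylor's formula give
\[
|g-\varphi|(y')\le C\int_0^\theta G_r\mu(y')\,dr+C|y'-y|^2\int_0^1G_\theta\mu\big(y+r(y'-y)\big)\,dr .
\]
Integrate this against $\gamma_{c\theta}(y'-y)$. We use $|z|^2\gamma_{c\theta}(z)\le C\theta\gamma_{2c\theta}(z)$, and $\gamma_r\le(r'/r)^{d/2}\gamma_{r'}$ for $r\le r'$. The result is
\[
G_{c\theta}|g-\varphi|(y)\le C\theta\,\fg(t,y),\qquad \fg(t,y):=G_{(2c+1)\theta}\,\mu(y)\ge1 .
\]
By (F2), $|\nabla^nP_\theta(g-\varphi)(y)|\le C\theta^{1-n/2}\fg(t,y)$ for $n=2,3$. The derivatives of $P_\theta\varphi$ are bounded, because those of the flow of $X$ have bounded moments. This proves \eqref{eq:ug}.

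By \eqref{eq:gauss} and the semigroup property, $\E[w_t^q\fg(t,\xi_t)]\le C_q(T-s_0)^{-1/2}$. Since $\fg\le C\theta^{-1/2}$, both $\fg^2$ and $|\nabla^3u^g|$ are at most $C\theta^{-1/2}\fg$. Integrating in $t$ gives their part of \eqref{eq:kato}.

\medskip\noindent\emph{Step 3: The source parts.} Since $F$ and $k$ are bounded, (F3) bounds $\partial_tu^F$, $\nabla^2u^F$, $\partial_tu^k$ and $\nabla^2u^k$ in $\|\cdot\|_p$, for every finite $p$. By \eqref{eq:krylov}, this handles the second derivatives in \eqref{eq:kato}.

For $t<T$ the function $\nabla F$ is locally H\"older continuous. So $\phi=\theta^{1/2}\partial_nu^F$ is of class $C^{1,2}$, and
\[
(\partial_t+\cL)\phi=-\theta^{1/2}\Big(\partial_nF+\tfrac12\partial_na:\nabla^2u^F+\nabla u^F\partial_nb\Big)-\tfrac12\theta^{-1/2}\partial_nu^F .
\]
We have $|\nabla F|\le C(1+|\nabla^2u|)$, $\theta^{1/2}|\nabla^2u^g|\le C$ and $|\nabla u^F|\le C\theta^{1/2}$. Hence the right side is bounded in every $\|\cdot\|_p$. By (F3), $\|\theta^{1/2}\nabla^3u^F\|_p\le C_p$. Now \eqref{eq:krylov} handles $\nabla^3u^F$.

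\medskip\noindent\emph{Step 4: The function $H$.} Inequality \eqref{eq:haj} is a parabolic form of the pointwise Sobolev inequality in \cite{Haj}. Let $\mathsf M$ be the maximal operator in space over radii at most $2$, and let $\mathsf M_0$ be the uncentred maximal operator in time. Put
\[
H=C\big(1+\mathsf M|\nabla^2\tilde u|+\mathsf M_0\mathsf M|\partial_t\tilde u|\big).
\]
By the Hardy--Littlewood inequality, $\|H\|_p\le C_p$ for every finite $p$. So \eqref{eq:krylov} handles $H^4$.

Let $r=|y-y'|+|t-t'|^{1/2}$. If $r>1$, then \eqref{eq:haj} holds because $\nabla\tilde u$ is bounded. Otherwise, let $\tilde u_r$ be a spatial mollification of $\tilde u$ at scale $r$. Then
\begin{gather*}
|\nabla\tilde u(t,y)-\nabla\tilde u_r(t,y)|+|\nabla\tilde u_r(t,y)-\nabla\tilde u_r(t,y')|\le Cr\,\mathsf M|\nabla^2\tilde u|(t,y),\\
|\nabla\tilde u_r(t,y')-\nabla\tilde u_r(t',y')|\le\frac Cr\Big|\int_t^{t'}\mathsf M|\partial_t\tilde u|(s,y')\,ds\Big|\le Cr\,\mathsf M_0\mathsf M|\partial_t\tilde u|(t',y'),\\
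|\nabla\tilde u_r(t',y')-\nabla\tilde u(t',y')|\le Cr\,\mathsf M|\nabla^2\tilde u|(t',y').
\end{gather*}
Adding these three inequalities proves \eqref{eq:haj}. \qed

\end{document}
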